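\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.9in, bottom=0.9in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}_{X}}
\newcommand{\B}{\widetilde{\mathcal{B}}_{X}}
\newcommand{\D}{\slashed{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title[A short proof of orientability]{A short proof of orientability for gauge theories on Calabi-Yau manifolds}
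\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the orientability theorem of Cao and Leung for connections on spin manifolds and simple sheaves on Calabi-Yau manifolds. In real dimension $8k$, a loop reverses orientation exactly when a determinant line bundle on the square of the loop has odd degree. This applies to sheaves directly, with no comparison to gauge theory, and the odd cohomology need only vanish rationally.
\end{abstract}

\maketitle

\section{Introduction}
To count instantons on a 4-manifold with signs, one must orient their moduli space, and Donaldson did so in \cite{d1}. The same need arises in the holomorphic theories proposed by Donaldson and Thomas \cite{dt}. On a Calabi-Yau 4-fold, the virtual class depends on a trivialization of the determinant line bundle compatible with Serre duality \cite{bj}. On a Calabi-Yau 3-fold, the cohomological theory depends on a square root of that bundle \cite{bbdjs}. Cao and Leung \cite{cl} treated both questions in all dimensions. Their main theorem has a version for connections and a version for sheaves \cite[Theorems 1.2 and 1.3]{cl}, and we reprove both.

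Let $X$ be a compact connected spin manifold of dimension $2n$, let $E$ be a Hermitian vector bundle on $X$, and let $\B$ be the space of framed unitary connections on $E$ modulo gauge. The Dirac operators twisted by $\End E$ have a determinant line bundle $\cL_{\C}\to\B$. In dimension $8k$ it is the complexification of a real line bundle $\cL_{\R}$, and so carries a quadratic form $Q$.

An \emph{orientation} of a line bundle with a non-degenerate quadratic form $Q$ is a section $o$ with $Q(o,o)=1$, that is, a reduction of the structure group to $SO(1,\C)$. A \emph{square root} of a line bundle $L$ is a line bundle $K$ with an isomorphism $K^{2}\cong L$. Square roots, if there are any, form up to isomorphism a torsor under $H^{1}(-,\Z_{2})$.

\begin{theorem}[Theorems \ref{spin even} and \ref{spin odd}]\label{main spin}
Let $X$ and $E$ be as above.
\begin{enumerate}
\item If $\dim X=8k$ and $H^{odd}(X,\Q)=0$, then $(\cL_{\C},Q)$ has an orientation, i.e.\ $\cL_{\R}$ is trivial.
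\item If $\dim X=4k+2$ then, after choices involving only $X$, each element of $\Hom(H^{odd}(X,\Z),\Z_{2})$ determines a square root of $\cL_{\C}$. For $\rk E>n$ these are all the square roots, and they are distinct if $H^{odd}(X,\Z)$ has no $2$-torsion.
\end{enumerate}
\end{theorem}

By a Calabi-Yau $n$-fold we mean a smooth connected complex projective $n$-fold $X$ with a trivialization of $K_{X}$. Let $\M$ be a coarse moduli space of simple sheaves on $X$ with fixed Chern classes, and let $\cL_{\M}$ be its determinant line bundle, with fibers $\det R\Hom(F,F)$. For even $n$, Serre duality gives a quadratic form $Q_{Serre}$ on $\cL_{\M}$.

\begin{theorem}[Theorems \ref{CY 4k}, \ref{CY 4k+2} and \ref{CY odd}]\label{main CY}
Let $X$ be a Calabi-Yau $n$-fold.
\begin{enumerate}
\item If $n=4k$ and $H^{odd}(X,\Q)=0$, then $(\cL_{\M},Q_{Serre})$ has an orientation.
\item If $n=4k+2$, then $(\cL_{\M},Q_{Serre})$ has a canonical orientation.
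\item If $n$ is odd and $\M$ is a proper scheme then, after choices involving only $X$, each element of $\Hom(H^{odd}(X,\Z),\Z_{2})$ determines an algebraic square root of $\cL_{\M}$.
\end{enumerate}
\end{theorem}

In \cite{cl} the first parts assume $H_{odd}(X,\Z)=0$, the holonomy is $SU(n)$, and the algebraic roots are found on the reduced scheme. One point there needs a correction: the parametrization in Theorem \ref{main spin}(2) cannot be a bijection for every $X$ (Example \ref{example}). Theorem \ref{spin odd} says exactly which parameters give the same root.

Earlier proofs of the first parts start from the topology of the space of all connections. Following Donaldson, Cao and Leung stabilize $E$ and show by a spectral sequence that this space becomes simply connected. Joyce, Tanaka and Upmeier \cite{jtu} develop this method in terms of $K$-theory. To reach sheaves, one must then replace them by bundles and match Serre duality with the real structure on spinors. In \cite{cl} this goes through Seidel-Thomas twists; the general comparison theorem is due to Cao, Gross and Joyce \cite[Theorem 1.15]{cgj}. For 4-folds, Joyce and Upmeier \cite{ju2} obtain a finer criterion from that comparison and spin bordism computations. Karpov \cite{karpov} extends their approach to non-compact 4-folds.

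Our proof uses none of these steps. The determinant line bundle is the restriction to the diagonal of a bundle $\Lambda$ in two variables, with fibers $\det R\Hom(F,F')$ in the case of sheaves. A winding number computation shows that
\[
\text{the monodromy of orientations along a loop }\gamma\text{ is }(-1)^{\deg(\gamma\times\gamma)^{*}\Lambda}.
\]
The exponent is an integer, so Riemann-Roch with rational coefficients computes it, and it vanishes if $H^{odd}(X,\Q)=0$. Of Serre duality we need only that it is symmetric up to sign. The same formula gives the orientability criterion of Joyce and Upmeier for $\B$ and $\M$ in a few lines (Remark \ref{dim 8}).

The idea of exchanging the two variables of $\Lambda$ is due to Maulik, Nekrasov and Okounkov \cite[Section 6.1]{no}, who used it for odd $n$, as did Cao and Leung. What we add is its use for even $n$. For odd $n$ we keep their K\"unneth argument, and normalize its output so that no passage from sheaves to connections is needed to select a root. (For $n=3$, canonical roots compatible with direct sums are constructed by deeper methods in \cite{ju1}.) Theorem \ref{main CY}(2) is an observation of Borisov and Joyce \cite{bj}. We follow the pointwise construction in \cite{cl} and prove that it is continuous. The separate relative theorem of \cite{cl} is not discussed here.

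\medskip
\noindent\textbf{Content of the paper}: Section 2 treats even $n$ and Section 3 treats odd $n$, each first for connections and then for sheaves. The appendix states the standard facts that we use.

\section{Orientability for Calabi-Yau manifolds of even dimension}
For a space $S$, let $\sigma$ exchange the factors of $S\times S$, and let $\Delta$ be the diagonal. The following lemma is a form of the classical congruence between the degree of a line bundle on a real curve and $w_{1}$ of its real part (see e.g.\ \cite{bhh}).

\begin{lemma}\label{torus}
Let $\Lambda$ be a complex line bundle on $S^{1}\times S^{1}$, with a continuous non-degenerate bilinear pairing $q:\Lambda_{(s,t)}\otimes\Lambda_{(t,s)}\to\C$ such that $q(u,v)=\pm q(v,u)$ at each point. Then $(\Lambda|_{\Delta},q)$ has an orientation if and only if $\deg\Lambda$ is even.
\end{lemma}
\begin{proof}
Write $S^{1}=\R/\Z$. Line bundles on the torus are classified by degree, so the pull-back of $\Lambda$ to $\R^{2}$ has a nowhere zero section $e$ with
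\[
e(s+1,t)=e(s,t),\qquad e(s,t+1)=\exp(2\pi i\,d s)\,e(s,t),\qquad d=\pm\deg\Lambda .
\]
Choose a continuous $g:\R^{2}\to\C$ with $q(e(s,t),e(t,s))=\exp(2\pi i\,g(s,t))$. The difference $g(s,t)-g(t,s)$ lies in $\frac12\Z$ and vanishes for $s=t$, so $g$ is symmetric. The periodicity of $e$ gives $g(s+1,t)=g(s,t)+d\,t+w$ for a constant $w\in\Z$. Hence
\[
g(1,1)=g(0,1)+d+w=g(1,0)+d+w=g(0,0)+d+2w .
\]
The two orientations over $0\le t\le 1$ are $\pm o(t)$, where $o(t)=\exp(-\pi i\,g(t,t))\,e(t,t)$. Since $e(1,1)=e(0,0)$, we get $o(1)=(-1)^{d}o(0)$.
\end{proof}

We now compute the degree. Let $\cE$ on $X\times S$ be either the universal bundle over $S=\B$, or a flat family of sheaves on a Calabi-Yau $n$-fold over a connected quasi-projective scheme $S$. Let $\Lambda\to S\times S$ be the determinant line bundle with fibers
\[
\Lambda_{(A,B)}=\det\D_{A^{*}\otimes B},\qquad\text{respectively}\qquad \Lambda_{(s,t)}=\det R\Hom(\cE_{s},\cE_{t}).
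\]
In both cases the index theorem for families (\S\ref{app gauge}, \S\ref{app sheaves}) says that, rationally, $c_{1}(\Lambda)$ is the degree two part of
\begin{equation}\label{RR}
\int_{X}\ch(p_{1}^{*}\cE^{\vee})\,\ch(p_{2}^{*}\cE)\,\hat{A}(X),
\end{equation}
where $p_{1},p_{2}:X\times S\times S\to X\times S$ are the projections.

Regard $K^{1}(X)$ as the kernel of the restriction $K^{0}(X\times S^{1})\to K^{0}(X)$. Over a loop $\gamma$ in $S$, the class of $\cE$ is the sum of a class pulled back from $X$ and a class $\kappa(\gamma)\in K^{1}(X)$. This defines a homomorphism $\kappa:H_{1}(S,\Z)\to K^{1}(X)$. The \emph{Euler form} on $K^{1}(X)$ is
\[
\chi(\alpha,\alpha')=\int_{X\times S^{1}\times S^{1}}\ch(p_{1}^{*}\alpha^{\vee})\,\ch(p_{2}^{*}\alpha')\,\hat{A}(X).
\]
It takes integer values, being a Dirac index. It is $(-1)^{n}$-symmetric, because exchanging the circles reverses the orientation and dualizing both classes multiplies the integral by $(-1)^{n+1}$. When we integrate \eqref{RR} over a product of two loops, every term containing a class pulled back from $X$ in place of $\cE$ is constant along one circle and contributes zero. Therefore
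\begin{equation}\label{degree}
\deg(\gamma\times\delta)^{*}\Lambda=\chi(\kappa(\gamma),\kappa(\delta)).
\end{equation}
For $\alpha\in K^{1}(X)$ we have $\ch(\alpha)\in H^{odd}(X,\Q)\otimes H^{1}(S^{1},\Q)$. So $\chi=0$ if $H^{odd}(X,\Q)=0$.

\begin{theorem}\label{spin even}
Let $X$ be a compact connected spin manifold of dimension $8k$. Then $\cL_{\R}$ is trivial along a loop $\gamma$ in $\B$ if and only if $\chi(\kappa(\gamma),\kappa(\gamma))$ is even. In particular, $\cL_{\R}$ is trivial if $H^{odd}(X,\Q)=0$.
\end{theorem}
\begin{proof}
Conjugation of spinors (\S\ref{app spin}) and the map $\phi\mapsto-\phi^{*}$ on $\End E$ together carry $\D_{A^{*}\otimes B}$ to $\D_{B^{*}\otimes A}$. They induce an antilinear involution $j$ of $\Lambda$ covering $\sigma$, whose fixed set over $\Delta$ is $\cL_{\R}$. Choose a Hermitian metric on $\Lambda$ for which $j$ is an isometry, and put $q(u,v)=\langle u,jv\rangle$. This pairing is symmetric, and over $\Delta$ the solutions of $q(u,u)=1$ are the unit vectors of $\cL_{\R}$. Apply Lemma \ref{torus} to $(\gamma\times\gamma)^{*}\Lambda$ and use \eqref{degree}.
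\end{proof}

Orientations of $\cL_{\M}$ are the sections of the \'etale double cover $\{Q_{Serre}(u,u)=1\}$ of $\M$. The image of a continuous section is a union of connected components, so every continuous orientation is algebraic.

\begin{theorem}\label{CY 4k}
Let $X$ be a Calabi-Yau $4k$-fold. Suppose that $H^{odd}(X,\Q)=0$, or more generally that $\chi(\alpha,\alpha)$ is even for all $\alpha\in K^{1}(X)$. Then $(\cL_{\M},Q_{Serre})$ has an orientation.
\end{theorem}
\begin{proof}
It suffices to find an orientation along each loop in $\M$. The loop lifts to a loop $\gamma$ in the base $S$ of a quasi-projective flat family (\S\ref{app sheaves}). As $n$ is even, Serre duality gives a pairing $q:\Lambda\otimes\sigma^{*}\Lambda\cong\cO_{S\times S}$, symmetric up to sign, which restricts to $Q_{Serre}$ on $\Delta$. By \eqref{degree} the degree of $(\gamma\times\gamma)^{*}\Lambda$ is even, and Lemma \ref{torus} applies.
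\end{proof}

\begin{remark}\label{dim 8}
Let $\dim_{\R}X=8$. Since $\chi$ is symmetric, $\chi(\alpha,\alpha)$ mod $2$ is additive on $K^{1}(X)=H^{1}(X,\Z)\oplus[X,SU]$. It vanishes on the first summand, because a class of degree one has square zero. For $\alpha$ in the second, write $c_{i}(\alpha)=x_{2i-1}\times t$, with $t$ generating $H^{1}(S^{1},\Z)$. Then $\ch(\alpha)=(-x_{3}+\frac12x_{5}-\frac16x_{7})\times t$, and Wu's formula $\Sq^{2}c_{2}=c_{3}+c_{1}c_{2}$ gives
\[
\chi(\alpha,\alpha)=\pm\int_{X}x_{3}\,x_{5}\equiv\int_{X}x_{3}\,\Sq^{2}x_{3}\pmod 2 .
\]
So $\B$ and $\M$ are orientable if $\int_{X}x\,\Sq^{2}x=0$ for all $x\in H^{3}(X,\Z)$. This is condition $(*)$ of \cite{ju2}. That work also treats other gauge groups, perfect complexes and canonical orientations, which we do not.
\end{remark}

\begin{theorem}\label{CY 4k+2}
Let $X$ be a Calabi-Yau $n$-fold with $n=2m$ and $m$ odd. Then $(\cL_{\M},Q_{Serre})$ has a canonical orientation.
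\end{theorem}
\begin{proof}
Let $C$ be a finite dimensional complex with a non-degenerate graded symmetric chain map $C\otimes C\to\C[-n]$, and let $Q$ be the induced form on $\det C$. As $m$ is odd, $C^{m}$ is symplectic. For a Lagrangian $\ell\subset C^{m}$, the subcomplex $W=\ell\oplus C^{>m}$ is its own annihilator, so
\begin{equation}\label{lagr}
\det C\cong\det W\otimes\det(W^{\vee}[-n])\cong\C .
\end{equation}
Let $o(C)$ correspond to $1$. In dual bases one sees that $Q(o(C),o(C))=\pm1$. So $o(C)$ has finitely many possible values, and it is independent of $\ell$ because the Lagrangian Grassmannian is connected. Taking $C=\Ext^{*}(F,F)$ with zero differential, we get an element $o$ in each fiber of $\cL_{\M}$. It suffices to show that $o$ is continuous. Then the sign $Q_{Serre}(o,o)$ is locally constant, and we multiply $o$ by $\sqrt{-1}$ where it is negative.

Near a point $x\in\M$, represent the family $R\Hom(F,F)$ by a bounded complex $C$ of trivial bundles whose differential vanishes at $x$, and the Serre pairing by a chain map. Replace this map by its graded symmetric part, which does not change it on the cohomology of any fiber. It is non-degenerate on $C_{x}=H^{*}(C_{x})$, hence on $C_{y}$ for $y$ near $x$. The section $y\mapsto o(C_{y})$ is continuous, since $\ell$ can be chosen continuously.

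It remains to see that $o(C_{y})=o(H)$ for $H=H^{*}(C_{y})$. Embed $H$ in $C_{y}$ by choosing cocycles. Then $C_{y}=H\oplus A$, where $A=H^{\perp}$ is acyclic. The subspace $dA^{m-1}=\ker d\cap A^{m}$ is Lagrangian in $A^{m}$. Let $\ell'$ be a Lagrangian complement, so that $\ell'\oplus A^{>m}$ is acyclic. Use any Lagrangian $\ell$ for $H$, and $\ell\oplus\ell'$ for $C_{y}$. The isometric quasi-isomorphism $H\to C_{y}$ then restricts to a quasi-isomorphism of the subcomplexes $W$, so it preserves \eqref{lagr}.
\end{proof}

\section{Orientability for Calabi-Yau manifolds of odd dimension}
For odd $n$, duality gives an isomorphism $\tau:\Lambda\cong\sigma^{*}\Lambda$ equal to $\pm1$ on $\Delta$ (\S\ref{app spin}, \S\ref{app sheaves}). For a line bundle $N$ on $S\times S$, write $d_{N}(\gamma,\delta)=\deg(\gamma\times\delta)^{*}N$. This is a bilinear form on $H_{1}(S,\Z)$, and $d_{\sigma^{*}N}=-d_{N}^{\,t}$, where $t$ denotes transposition. The existence part of the next lemma is the argument of \cite[Lemma 6.1]{no}.

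\begin{lemma}\label{root}
Let $S$ be a connected metrizable space with the homotopy type of a CW complex. Let $\Lambda$ be a complex line bundle on $S\times S$ with an isomorphism $\tau:\Lambda\cong\sigma^{*}\Lambda$ equal to $\pm1$ on $\Delta$. Then each integral bilinear form $b$ on $H_{1}(S,\Z)$ with $b-b^{t}=d_{\Lambda}$ determines a square root of $\Lambda|_{\Delta}$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, a line bundle $N$ on $S\times S$ is classified by its restrictions to $S\times pt$ and $pt\times S$ and by $d_{N}$, and these three data are arbitrary. Let $N$ agree with $\Lambda$ on $S\times pt$, be trivial on $pt\times S$, and have $d_{N}=b$. Then there is an isomorphism $\psi:\Lambda\cong N\otimes\sigma^{*}N$, and it makes $N|_{\Delta}$ a square root of $\Lambda|_{\Delta}$.

We now remove the choices. Define $f:S\times S\to\C^{*}$ by $\sigma^{*}\psi\circ\tau=f\psi$. As $f$ is constant on $\Delta$, its homotopy class in $H^{1}(S\times S,\Z)=H^{1}(S,\Z)^{2}$ has the form $(h,-h)$. Replacing $\psi$ by $g\psi$ multiplies $f$ by $\sigma^{*}g/g$. Taking $g$ of class $(h,0)$, we can and do require $f$ to be null-homotopic. The remaining freedom is a function $g$ of class $(h',h')$. Its restriction to $\Delta$ has class $2h'$ and is therefore a square, so it does not affect the root. Finally, any other $N'$ with $d_{N'}=b$ and $N'\otimes\sigma^{*}N'\cong\Lambda$ is $N\otimes(P\boxtimes P^{-1})$ for a line bundle $P$ on $S$. This factor cancels canonically in $N\otimes\sigma^{*}N$ and in $N|_{\Delta}$.
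\end{proof}

We make two choices on $X$, once and for all.

The first is an integral bilinear form $\beta$ on $K^{1}(X)$ with $\beta-\beta^{t}=\chi$. Since $\chi$ is skew, we can take the upper triangular part of its matrix in a basis of $K^{1}(X)$ modulo torsion.

The second is a linear surjection
\[
\rho:\Hom(H^{odd}(X,\Z),\Z_{2})\longrightarrow\Hom(K^{1}(X),\Z_{2}).
\]
One exists because $K^{1}(X)$ has a filtration whose graded pieces are subquotients of $H^{1}(X,\Z),H^{3}(X,\Z),\dots$ \cite{ah}. Hence, after localizing at $2$, it needs no more generators than $H^{odd}(X,\Z)$. The two groups have equal rank, so $\rho$ is bijective if $H^{odd}(X,\Z)$ has no $2$-torsion.

Whenever \eqref{degree} holds, Lemma \ref{root} applies with $b=\kappa^{*}\beta$. For $\varphi\in\Hom(H^{odd}(X,\Z),\Z_{2})$, let $K_{\varphi}$ be the resulting square root twisted by $\rho(\varphi)\circ\kappa\in H^{1}(S,\Z_{2})$.

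\begin{theorem}\label{spin odd}
Let $X$ be a compact connected spin manifold of dimension $2n=4k+2$.
\begin{enumerate}
\item Each $\varphi$ determines a square root $K_{\varphi}$ of $\cL_{\C}$. If $\rk E>n$, every square root is of this form, and $K_{\varphi}\cong K_{\varphi'}$ if and only if $\rho(\varphi)=\rho(\varphi')$.
\item Let $E'=E\oplus(\det E)^{-1}\oplus\C^{p}$, with determinant line bundle $\cL'_{\C}$, and let $s$ send a connection on $E$ to the induced one on $E'$. Then $s^{*}\cL'_{\C}\otimes\cL_{\C}^{-1}$ has a canonical square root.
\end{enumerate}
\end{theorem}
Part (2) belongs to the naturality statement in \cite[Theorem 3.1]{cl}. We do not use it elsewhere.
\begin{proof}
(1) Take $S=\B$ above. For $\rk E>n$ the map $\kappa$ is an isomorphism (\S\ref{app gauge}), so the square roots form a torsor under $\Hom(K^{1}(X),\Z_{2})$.

(2) Write $E'=E_{0}\oplus\dots\oplus E_{p+1}$, where $E_{0}=E$ and the other summands are line bundles. Let $\Lambda_{ij}$ be the determinant of the Dirac operator twisted by $\Hom(E_{i},E_{j})$. Duality gives $\Lambda_{ij}\cong\Lambda_{ji}$. For $i>0$, $\Lambda_{ii}$ is the determinant $(\det\ker\D)^{2}$ of the untwisted operator. So the required root is $(\det\ker\D)^{p+1}\otimes\bigotimes_{i<j}\Lambda_{ij}$.
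\end{proof}

\begin{theorem}\label{CY odd}
Let $X$ be a Calabi-Yau $n$-fold with $n$ odd, and let $\M$ be a proper scheme. Then each $\varphi\in\Hom(H^{odd}(X,\Z),\Z_{2})$ determines an algebraic square root of $\cL_{\M}$.
\end{theorem}
\begin{proof}
We may assume that $\M$ is connected. The Euler characteristic of $R\Hom(F,F')$ is then constant on $\M\times\M$, and it vanishes on $\Delta$ by Serre duality. So the scalar automorphisms of $F$ and $F'$ act trivially on $\Lambda$, and $(\Lambda,\tau)$ descends to $\M\times\M$.

Define $\kappa$ on a loop in $\M$ by lifting the loop to a family (\S\ref{app sheaves}). Two lifts differ by a line bundle on $S^{1}$, which is trivial. So $\kappa$ is well defined, and \eqref{degree} holds on $\M$. We obtain a topological square root $K_{\varphi}$.

Any topological square root is algebraic. Indeed, take local frames whose squares are holomorphic frames of $\cL_{\M}$. Their transition functions are continuous square roots of holomorphic units, and so lift uniquely to square roots of these units in the analytic structure sheaf. This gives a holomorphic square root, which is algebraic by GAGA for proper schemes \cite[XII, 4.4]{sga1}.
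\end{proof}

\begin{example}\label{example}
The manifold $X=\R P^{7}\times S^{3}$ is parallelizable of dimension $10$. From $K^{0}(\R P^{7})=\Z\oplus\Z_{8}$ and $K^{1}(\R P^{7})=\Z$ \cite[\S2.7]{atiyah} we get
\[
K^{1}(X)=\Z^{2}\oplus\Z_{8},\qquad\text{whereas}\qquad H^{odd}(X,\Z)=\Z^{2}\oplus\Z_{2}^{3}.
\]
For $\rk E>5$, the bundle $\cL_{\C}$ thus has $8$ square roots, while $\Hom(H^{odd}(X,\Z),\Z_{2})$ has $32$ elements. If only special unitary connections are allowed, $K^{1}(X)$ is replaced by its direct summand $[X,SU]$, and the $K_{\varphi}$ still restrict to all the roots. In this example $H^{1}(X,\Z)=0$, so the count is unchanged.
\end{example}

\section{Appendix}

\subsection{Facts from spin geometry}\label{app spin}
In dimension $8k$, the half-spinor bundles $\slashed{S}^{\pm}_{\C}$ and the Dirac operator $\D:\Gamma(\slashed{S}^{+}_{\C})\to\Gamma(\slashed{S}^{-}_{\C})$ are complexifications of real ones \cite{lm}. The bundle $\cL_{\R}$ is the determinant of the real operator twisted by the skew-Hermitian endomorphisms of $E$.

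In dimension $4k+2$, the bundles $\slashed{S}^{+}_{\C}$ and $\slashed{S}^{-}_{\C}$ are dual, compatibly with Clifford multiplication \cite{lm}. Hence the Dirac operators twisted by a bundle $V$ and by $V^{*}$ are transposes up to sign, and
\[
\ker\D_{V^{*}}=(\coker\D_{V})^{*},\qquad\coker\D_{V^{*}}=(\ker\D_{V})^{*}.
\]
A Fredholm family and its transpose have canonically isomorphic determinant line bundles, which gives $\tau$. On $\Delta$, both identifications come from the same pairing of kernel with cokernel, so $\tau=\pm1$ there.

\subsection{Facts from gauge theory}\label{app gauge}
For a continuous family $V$ of bundles with connection on $X$ over a compact base, the index of $\D_{V}$ has Chern character $\int_{X}\ch(V)\hat{A}(X)$ \cite{as4}. We use this only over tori.

The space $\B$ is a connected metrizable Banach manifold. Its universal bundle induces a weak equivalence with a component of the space of based maps $X\to BU(r)$, where $r=\rk E$ \cite[Proposition 5.1.4]{dk}. As $BU(r)\to BU$ is $(2r+1)$-connected, $\kappa$ identifies $\pi_{1}(\B)$ with $K^{1}(X)$ for $r>n$. This is needed only to count the roots in Theorem \ref{spin odd}.

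\subsection{Facts about families of sheaves}\label{app sheaves}
We take $\M$ to be a locally closed subspace of the algebraic space of simple sheaves \cite[Theorem 7.4]{ak}, with the analytic topology. Universal families exist locally. Two families inducing the same map to $\M$ differ by a line bundle from the base. Determinants of perfect complexes are those of \cite{km}; they are compatible with base change, duals, short exact sequences and quasi-isomorphisms. (The bundle called $\cL_{\M}$ in \cite{cl} is the dual of ours, which affects no statement.)

\emph{Lifting loops.} By compactness, a loop in $\M$ lies in the open set of $a$-regular sheaves for some $a$, and the Hilbert polynomial is constant along it. Over this set, the bases of $H^{0}(F(a))$ up to scale form a principal $PGL$-bundle. Its total space is locally closed in a Quot scheme, so it is quasi-projective and carries a flat family (cf.\ \cite[\S4.3]{hl}). Since $PGL$ is connected, the loop lifts to a loop, starting at any chosen point of the fiber. Two lifts are compared on the fiber product of the two bundles over $\M$.

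\emph{Duality.} For a flat family $\cE$ over $S$, let $\mathcal{C}$ be the perfect complex on $S\times S$ with fibers $R\Hom(\cE_{s},\cE_{t})$, so that $\Lambda=\det\mathcal{C}$. Grothendieck-Serre duality \cite{rd} gives $\sigma^{*}\mathcal{C}\cong\mathcal{C}^{\vee}[-n]$. Its determinant is $q$ for even $n$ and $\tau$ for odd $n$, and $Q_{Serre}$ is by definition $q|_{\Delta}$. On fibers the duality is given by the trace pairings
\[
\Ext^{i}(\cE_{s},\cE_{t})\otimes\Ext^{n-i}(\cE_{t},\cE_{s})\to\C,
\]
which are graded symmetric. Computing in dual bases gives $q(u,v)=\pm q(v,u)$ and $\tau|_{\Delta}=\pm1$, for any sign convention on determinants.

\emph{Riemann-Roch.} For quasi-projective $S$, the family $\cE$ has a finite resolution by vector bundles \cite[Proposition 2.1.10]{hl}, and so has a class in topological $K$-theory. Formula \eqref{RR} is Grothendieck-Riemann-Roch, with $Td(X)=\hat{A}(X)$ because $c_{1}(X)=0$. It holds for singular $S$ too, for the following reason. By additivity it suffices to treat the direct image of a vector bundle on $X\times S\times S$. Tensoring with the Koszul complex of $n+1$ sections of $\cO_{X}(a)$ with no common zero, $a\gg0$, resolves it by bundles with no higher cohomology on the fibers. The direct image of such a bundle is the index bundle of $\bar\partial+\bar\partial^{*}$, to which \cite{as4} applies.

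\end{document}
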